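# Sharp bounds on the shadows of a generic class of static, spherically symmetric black holes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study black holes for which $-g_{tt}=1/g_{rr}$ is a polynomial of degree at most $N$ in $1/r$, assuming the null energy condition outside the horizon. For $N=4$ we determine the exact range of the shadow radius. It is $\beta_4M\le r_{\rm sh}\le3\sqrt3M$, where $\beta_4$ is given by an explicit formula and lies between $1.267$ and $1.268$. For every $N$ we show that the shadow radius bounds each metric coefficient separately, with best possible constants, and we apply this to M87\* and SgrA\*. We also prove that $r_{\rm sh}\ge3\sqrt3M/N^2$, and that the infimum of $r_{\rm sh}/M$ is asymptotic to a constant times $N^{-2}$. Under the strong energy condition the constant is $27j^2/2$, where $j$ is the first positive zero of the Bessel function $J_0$.

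## I. Introduction

The Event Horizon Telescope images of M87\* and SgrA\* have made the ratio of shadow radius to mass a measured quantity [1, 2]. It is therefore natural to ask which values of this ratio reasonable matter can produce, and what a measured value says about the metric.

Mafuz, Diwan, Jana and Kar [3] took up these questions for metric functions that are polynomials in $1/r$. For degree four they classified the null and weak energy conditions (NEC and WEC) and computed shadows in special cases. They then compared one- and two-parameter subfamilies with the data. For arbitrary degree they treated two special solutions and left the general problem open.

Several results hold beyond this class. Under suitable energy conditions one has $\frac{3\sqrt3}{2}r_{\rm hr}\le r_{\rm sh}\le3\sqrt3M$, where $r_{\rm hr}$ is the horizon radius [4]. Refinements and related local bounds appear in [5–7]. A lower bound in terms of the mass is more delicate. Hod's conjecture on orbital periods [8], which here reads $r_{\rm sh}\ge2M$, has counterexamples [9, 10]. Peng and Liu [11] showed that the NEC, WEC and strong energy condition (SEC) together give no positive lower bound on $r_{\rm sh}/M$, since mass can be placed arbitrarily far away. They obtained a bound under an extra condition on the tangential pressure, and asked for other sufficient conditions. On the observational side, shadow bounds on expansion coefficients are usually derived one coefficient at a time [12], and need theoretical priors because different terms can cancel [13].

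In this article we use the NEC as that prior and obtain three results for the class of [3]:

- (i) the exact range of $r_{\rm sh}/M$ over the whole quartic family;
- (ii) for every degree, bounds with optimal constants on each coefficient, with all the others left free;
- (iii) for every degree, a lower bound on $r_{\rm sh}/M$, together with the asymptotic law obeyed by the best such bound.

Sections II and III introduce the metrics and the energy conditions. Results (i), (ii) and (iii) are proved in Sections IV, V and VI, and Section VII concludes. We set $G=c=1$.

## II. The class of spacetimes

We consider
$$ds^2=-F\,dt^2+F^{-1}dr^2+r^2d\Omega_2^2,\qquad F(u)=1-2Mu+\sum_{n=2}^Na_nu^n,\qquad u=\frac1r. \tag{2.1}$$
Any $a_n$ may vanish, so the class grows with $N$. We write $q_n=a_n/M^n$. For $N=4$ we use the notation $(q,s,t)=(q_2,q_3,q_4)$ of [3], where examples from several theories of gravity are listed.

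The spacetime is a black hole if $F$ has a positive zero. We denote the smallest one by $u_h=1/r_{\rm hr}$. We call the black hole *admissible* if the NEC holds for $r\ge r_{\rm hr}$, with the effective matter defined by $G_{\alpha\beta}=8\pi T_{\alpha\beta}$. Nothing is assumed inside the horizon.

## III. Energy conditions

Define the polynomial
$$P(u)=\sum_{n=2}^N(n-1)(n+2)\,a_nu^{n-2}. \tag{3.1}$$
Let primes denote $d/du$. The density $\rho$, radial pressure $\tau_1=-\rho$ and tangential pressure $\tau_2$ satisfy
$$8\pi\rho=u^2(1-F+uF')=\int_0^uv^3P\,dv,\qquad 8\pi\tau_2=\tfrac12u^4F'',\qquad 8\pi(\rho+\tau_2)=\tfrac12u^4P. \tag{3.2}$$
The metric is recovered from $M$ and $P$ through
$$F(u)=1-2Mu+\frac1{3u^2}\int_0^u(u^3-v^3)P(v)\,dv. \tag{3.3}$$
The integral formulas can be checked term by term. We draw three consequences.

(a) A black hole is admissible exactly when $P\ge0$ on $[0,u_h]$. The WEC then holds there as well.

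(b) The SEC holds outside the horizon exactly when $F''\ge0$ on $[0,u_h]$. Convexity implies the NEC, because $1-F+uF'=\int_0^uvF''dv$.

(c) For an admissible black hole, $(1-F)/u$ has derivative $-8\pi\rho/u^4\le0$. It therefore decreases from $2M$ to $r_{\rm hr}$. Hence $r_{\rm hr}\le2M$ and
$$1-2Mu\le F(u)\le1-r_{\rm hr}u\qquad(0\le u\le u_h). \tag{3.4}$$

## IV. Critical null geodesics and the range of the shadow radius

A light ray with impact parameter $b$ obeys $(du/d\phi)^2=b^{-2}-u^2F$. The shadow radius is therefore given by
$$r_{\rm sh}^{-2}=\max_{0\le u\le u_h}u^2F(u). \tag{4.1}$$
We will repeatedly use the elementary inequality
$$x^2(a-bx)\le\frac{4a^3}{27b^2}\qquad(a,b>0,\ x\ge0). \tag{4.2}$$
From (3.4) we recover the known bounds [4, 5]
$$\tfrac{3\sqrt3}{2}\,r_{\rm hr}\le r_{\rm sh}\le3\sqrt3M. \tag{4.3}$$

Let $\beta_N$ be the infimum of $r_{\rm sh}/M$ over admissible black holes of degree at most $N$. With $r_{\rm hr}=1$, the admissible $F$ form a convex set on which $r_{\rm sh}/M$ is continuous. So every value in $(\beta_N,3\sqrt3\,]$ occurs.

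We now take $N=4$. Put
$$\gamma(m)=\frac{11m+9+3\sqrt{9+22m-6m^2}}{7},\qquad m_*=\frac{11+6\sqrt2}{7},$$
$$F_m(u)=(1-u)^2\left[1-2mu+\gamma(m)u^2\right],\qquad J(m,u)=(m+1)^2u^2F_m(u).$$

**Result 1.** *For $N=4$ the values of $r_{\rm sh}/M$ fill exactly the closed interval $[\beta_4,3\sqrt3\,]$, where*
$$\beta_4^{-2}=\max_{0\le m\le m_*,\ 0\le u\le1}J(m,u),\qquad 1.267<\beta_4<1.268. \tag{4.4}$$
*The lower end is attained by a black hole with a degenerate horizon that satisfies the NEC and WEC for all $r>0$.*

We first show that $\max J$ is attained by such a black hole. We then show, in three cases, that no admissible black hole has $(M/r_{\rm sh})^2>\max J$.

Consider $F=(1-u)^2(1-2mu+\gamma u^2)$ with $m\ge0$. Its parameters are
$$M=m+1,\qquad a_2=1+4m+\gamma,\qquad a_3=-2(m+\gamma),\qquad a_4=\gamma.$$
The NEC holds for all $r$ exactly when $\gamma\ge0$ and $25a_3^2\le72a_2a_4$, which is the condition found in [3]. This is equivalent to
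$$7\gamma^2-(22m+18)\gamma+25m^2\le0,$$
whose largest solution is $\gamma(m)$.

Since $\gamma(m)>m$, the function $F_m$ is positive on $[0,1)$ exactly when $\gamma(m)>m^2$. The function $\gamma(m)-m^2$ is concave, positive at $0$ and zero at $m_*$. So for $m\ge0$, $F_m$ is an admissible black hole with $r_{\rm hr}=1$ exactly when $m<m_*$, and then $(M/r_{\rm sh})^2=\max_uJ$.

At $m=27/11$ we have $\gamma(m)=81/11$, and
$$J(27/11,\,0.72)>0.6221>1.268^{-2}. \tag{4.5}$$
At $m=m_*$ we have $J=x^2(1-x+7x^2/36)^2$ with $x=(m_*+1)u$. Its maximum lies at $x=(12+2\sqrt{15})/7$ and equals $64/(5\sqrt{15}-9)^2<0.6$. Hence $\max J$ is attained with $m<m_*$, as required.

**Case 1: $M\le r_{\rm hr}$.** Here (4.3) gives $(M/r_{\rm sh})^2\le4/27<\max J$. This covers all black holes with $a_3=a_4=0$ and $a_2\geq 0$.

**Case 2: $P$ is nonconstant and $P\ge0$ on $[0,\infty)$.** The leading coefficient of $F$ is positive, so $F/u^2\to\infty$. Let $u_{\rm ph}$ be a maximiser in (4.1), and put
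$$-\epsilon=\min_{u\ge u_{\rm ph}}F/u^2\le0.$$
The polynomial $F+\epsilon u^2$ is positive on $[0,u_{\rm ph}]$, is nonnegative beyond it, and has a zero there. Its first zero is therefore multiple. It has the same mass as $F$, satisfies the NEC everywhere, and casts a shadow that is no larger.

After rescaling its horizon to $1$, it has the form $(1-u)^2(1-2mu+\gamma u^2)$. If $m<0$ we are in Case 1. Otherwise $\gamma\le\gamma(m)$, so it is bounded above by $F_m$. This forces $m<m_*$ and gives $(M/r_{\rm sh})^2\le\max J$.

**Case 3: $P$ is negative somewhere inside the horizon.** Set $r_{\rm hr}=1$. Then $P$ has a zero $v_1\ge1$, so it is the product of $v_1-v$ and an affine function that is nonnegative on $[0,1]$. Hence $P$ is a nonnegative combination of $(1-v)^2$, $v(1-v)$ and $v^2$.

For these three polynomials the ratio $\sum a_nu^{n-2}/\sum a_n$, with sums over $n\ge2$, equals respectively
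$$\sigma=\frac{45-36u+10u^2}{19},\qquad\frac{9u-5u^2}{4},\qquad u^2.$$
The first is the largest on $[0,1]$, because $\sigma\ge1$ and $\sigma-(9u-5u^2)/4=45(1-u)(4-3u)/76$. Since $F(1)=0$ gives $\sum a_n=2M-1$, we obtain
$$F\le1-2Mu+(2M-1)u^2\sigma=\frac{1-u}{19}\,(19+uk-2Muk),\qquad k=19-26u+10u^2.$$
With $y=1-u$ we have $k=3+6y+10y^2$. Thus $k^2\ge72y$ and $uk\le3+\frac32+\frac{40}{27}<6$. Applying (4.2) with $x=Mu$ gives
$$M^2u^2F\le\frac{y\,(19+uk)^3}{513\,k^2}\le\frac{25^3}{513\cdot72}<0.43<\max J.$$

These cases prove the formula in (4.4), and (4.5) gives $\beta_4<1.268$. It remains to show $\beta_4>1.267$. By the Cauchy–Schwarz inequality,
$$7\gamma(m)-9(m+1)=2m+3\sqrt{\tfrac{175}{6}-6\left(m-\tfrac{11}{6}\right)^2}\le\frac{22+\sqrt{10150}}{6}<7D,\qquad D=2.923.$$
Put $h=1+2u+Du^2$. Then $1-2mu+\gamma(m)u^2\le h-(m+1)u(2-9u/7)$, and (4.2) with $x=(m+1)u$ yields
$$J\le H(u)=\frac{196}{27}\,\frac{(1-u)^2h^3}{(14-9u)^2}.$$
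For $u\le1/3$ we have $h<2$ and $H<8/27$. On $[1/3,1)$ the function
$$(\ln H)'=\frac{6(1+Du)}{h}-\frac{10}{(1-u)(14-9u)}$$
is decreasing, since the first term has derivative $6(D-2-2Du-D^2u^2)/h^2<0$. It is positive at $u=0.715$ and lies in $(-0.04,0)$ at $u=0.72$. As $H(0.72)<0.62275$, we conclude that
$$H<0.62275\,e^{0.0002}<0.6229<1.267^{-2}.$$
This completes the proof.

The example $m=27/11$ is within $0.1\%$ of the minimum. It has $(q,s,t)\approx(1.524,-0.476,0.0517)$ and $r_{\rm hr}=11M/38$. Its shadow radius is less than half of the smallest value quoted in [3]. In particular, the bound $r_{\rm sh}\ge2M$ of [8] already fails in the quartic family, with the WEC satisfied everywhere.

## V. Link with observations of M87\* and SgrA\*

We now bound the coefficients for any $N\ge3$. Set $M=1$ and
$$\eta=\frac{r_{\rm sh}}{3\sqrt3M}\le1,$$
so that the fractional deviation used in [2, 3] is $\delta=\eta-1$.

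For $\ell\ge1$, let $\mathcal K(\ell)$ be the set of vectors $(c_2,\dots,c_N)$ with $\sum c_n=1$ and
$$P_c(x)=\sum_{n=2}^N(n-1)(n+2)c_nx^{n-2}\ge0\quad\text{on }[0,\ell].$$
This convex set is compact, because $\sum c_n=\frac13\int_0^1(1-x^3)P_c\,dx$. Let $C_n^-(\ell)$ and $C_n^+(\ell)$ be the minimum and maximum of $c_n$ on it. The unit vectors belong to $\mathcal K(\ell)$, so $C_n^-\le0<C_n^+$.

**Result 2.** *Every admissible black hole satisfies, for $2\le n\le N$,*
$$e_n\,C_n^-(1)\le q_n\le e_n\,C_n^+(1),\qquad e_n=\frac{2^n(n-1)^{n-1}}{n^n}, \tag{5.1}$$
$$2(3\eta)^{n-1}(1-\eta)\,C_n^-(\tfrac32)\le q_n\le2(3\eta)^{n-1}(1-\eta)\,C_n^+(\tfrac32). \tag{5.2}$$
*Both ends of (5.1) are attained, and neither constant in (5.2) can be improved.*

To see this, suppose that $P\ge0$ on $[0,\ell u]$, and put $\Delta(u)=F(u)-1+2u=\sum q_nu^n$. By (3.3), either $P\equiv0$, or $\Delta>0$ and the vector $(q_nu^n/\Delta)$ lies in $\mathcal K(\ell)$. In both cases
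$$C_n^-(\ell)\,\Delta/u^n\le q_n\le C_n^+(\ell)\,\Delta/u^n. \tag{5.3}$$
We use this at two radii.

(a) Take $u=u_h$ and $\ell=1$. Then $\Delta/u^n=(2u_h-1)/u_h^n\le e_n$, which gives (5.1).

For equality, choose $c\in\mathcal K(1)$ with $c_n$ extremal. Put $u_1=n/(2n-2)$ and $q_i=c_i(2u_1-1)/u_1^i$ for all $i$. Then $F(u_1)=0$ and $P\ge0$ on $[0,u_1]$. This is an admissible black hole with $q_n=e_nc_n$.

(b) Take $u=\sqrt3/r_{\rm sh}=1/(3\eta)$. By (4.3) we have $\frac32u\le u_h$, so we may use $\ell=\frac32$. By (4.1) we have $F(u)\le\frac13$, so $\Delta\le2u(1-\eta)$. This gives (5.2).

For optimality, take $c\in\mathcal K(\frac32)$ with $P_c>0$ on $[0,\frac32]$. Such vectors are dense in $\mathcal K(\frac32)$. For small $\epsilon>0$, the function $F=1-2u+\epsilon\sum c_n(3u)^n$ has $u_h=\frac12+O(\epsilon)$ and is admissible. The maximum of $u^2F$ is $\frac1{27}+\frac\epsilon9+O(\epsilon^2)$, so $1-\eta=\frac32\epsilon+O(\epsilon^2)$. Therefore $q_n/[2(3\eta)^{n-1}(1-\eta)]\to c_n$ as $\epsilon\to0$. This proves Result 2.

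The constants can be computed from the Markov–Lukács theorem [14, §1.21]. It states that a polynomial of degree at most $2d$ which is nonnegative on $[0,\ell]$ has the form $A^2+x(\ell-x)B^2$, with $\deg A\le d$ and $\deg B\le d-1$.

For $N=4$, put $\omega=3\sqrt2/5$. The two types of term give
$$c=\frac{(X^2,\ 2\omega XY,\ Y^2)}{X^2+2\omega XY+Y^2}\qquad\text{and}\qquad c=\frac{(0,\ 9\ell,\ -5)}{9\ell-5}.$$
On the first family, $c_2$ and $c_4$ range over $[0,1/(1-\omega^2)]=[0,25/7]$, while $c_3$ ranges over $[-\omega/(1-\omega),\,\omega/(1+\omega)]$. Writing $\nu=\omega/(1-\omega)=(18+15\sqrt2)/7$, we obtain the following intervals.

| | Exact range, from (5.1) | Bound from the shadow, (5.2) |
|---|---|---|
| $q$ | $[\,0,\ 25/7\,]$ | $6\eta(1-\eta)\times[\,0,\ 25/7\,]$ |
| $s$ | $[-32\nu/27,\ 8/3\,]$ | $18\eta^2(1-\eta)\times[-\nu,\ 27/17\,]$ |
| $t$ | $[-135/64,\ 675/112\,]$ | $54\eta^3(1-\eta)\times[-10/17,\ 25/7\,]$ |

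For SgrA\* we adopt $\delta\ge-0.14$, the limit used in [3] on the basis of [2]. Every admissible quartic black hole compatible with it satisfies
$$0\le q\le2.58,\qquad-6.64\le s\le2.67,\qquad-2.11\le t\le6.03. \tag{5.4}$$
For M87\*, the lower end of $\delta=-0.01\pm0.17$ [1, 12] gives $q\le3.17$.

The same SgrA\* limit gave $q\le0.93$ in [3], on the line $q=-s=t$. That bound does not extend to the full family. Consider
$$F=\left(1-\tfrac32u\right)^2\left(1+u+\tfrac{75}{28}u^2\right),\qquad(q,s,t)=\left(\tfrac{27}{14},-\tfrac{81}{14},\tfrac{675}{112}\right).$$
It has $25s^2=72qt$, so the NEC holds everywhere. With $x=3u/2\in[0,1]$, maximising each term separately gives
$$u^2F=\tfrac49x^2(1-x)^2\left(1+\tfrac23x+\tfrac{25}{21}x^2\right)\le\tfrac49\left(\tfrac1{16}+\tfrac23\cdot\tfrac{108}{3125}+\tfrac{25}{21}\cdot\tfrac{16}{729}\right)<0.0497.$$
Hence $\eta>0.86$, and this black hole is compatible with SgrA\*. So the limit $t\le675/112$ is exact, and the best limit on $q$ lies between $1.92$ and $2.58$.

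For general even $N$, the term $x(\ell-x)B^2$ does not contribute to $P_c(0)$. Consequently
$$C_2^+=\max_{\deg A<N/2}\frac{3A(0)^2}{4\int_0^1(1-x^3)A^2dx}=\tfrac14(\mathsf H^{-1})_{00},\qquad\mathsf H_{ik}=\frac1{(i+k+1)(i+k+4)},$$
where $0\le i,k<N/2$. The weight $1-x^3$ lies between $1-x$ and $1$. Expanding $A$ in the orthogonal polynomials for these two weights gives
$$\tfrac3{16}N^2\le C_2^+\le\tfrac3{16}N(N+2).$$
Thus $0\le q_2\le\frac98N(N+2)\,\eta(1-\eta)$, and the growth as $N^2$ is unavoidable.

## VI. Metrics of arbitrary degree and their smallest shadows

Let $\beta_N^S$ be the infimum of $r_{\rm sh}/M$ when the SEC is imposed outside the horizon. Let $j\approx2.4048$ be the first positive zero of $J_0$.

**Result 3.**

*(a) For every $N$, $\beta_N\ge3\sqrt3/N^2$.*

*(b) $\lim_{N\to\infty}N^2\beta_N^S=27j^2/2\approx78.07$.*

*(c) The limit $\Gamma=\lim_{N\to\infty}N^2\beta_N$ exists, and $3\sqrt3\le\Gamma\le3\sqrt3\,j^2\approx30.05$.*

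We set $r_{\rm hr}=1$ throughout this section. Integrals without limits run over $[0,1]$.

We need one classical fact, due to Chebyshev [14, §7.72]. Let $\xi_n$ be the smallest zero of the Legendre polynomial $L_n$ shifted to $[0,1]$. If $R\ge0$ on $[0,1]$ and $\deg R\le2n-2$, then Gauss quadrature gives
$$\int vR\,dv\ge\xi_n\int R\,dv, \tag{6.1}$$
with equality for $R=[L_n(v)/(v-\xi_n)]^2$. Moreover $4n^2\xi_n\to j^2$ [14, §8.1].

**(a) A bound for every degree.** Markov's inequality [15] says that a polynomial of degree at most $N$ with values in $[0,1]$ on $[0,1]$ has slope at most $N^2$ in absolute value. By (3.4) it applies to $F$, so $2M=-F'(0)\le N^2$. The lower bound in (4.3) now gives $r_{\rm sh}\ge3\sqrt3M/N^2$.

**(b) The strong energy condition.** Put $w=F''\ge0$ and $\kappa=-F'(1)\ge0$. Then
$$F(u)=\kappa(1-u)+\int_u^1(v-u)w\,dv,\qquad\kappa+\int vw\,dv=1,\qquad2M=\kappa+\int w\,dv. \tag{6.2}$$

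For an upper bound on $\beta_N^S$, take $n=\lfloor N/2\rfloor$ and $\kappa=\frac13$. Let $w$ be the extremiser in (6.1), scaled so that $\int vw\,dv=\frac23$. Then $F\ge(1-u)/3$ on $[0,1]$, so the horizon is at $u=1$. Evaluating (4.1) at $u=\frac23$ gives $r_{\rm sh}\le\frac92$. Since $2M=\frac13+\frac2{3\xi_n}$,
$$\beta_N^S\le\frac{27\xi_n}{2+\xi_n},\qquad n=\lfloor N/2\rfloor. \tag{6.3}$$
These examples satisfy the NEC, WEC and SEC for all $r>0$.

For a lower bound, take any black hole obeying the SEC, and put
$$k=\lceil\sqrt N\rceil,\qquad n=\lceil(N+k)/2\rceil,\qquad\theta=\int v(1-v)^kw\,dv\in[0,1].$$
Apply (6.1) to $(1-v)^kw$ and use $1-(1-v)^k\le kv$. This gives $2M\le\theta/\xi_n+k$.

Next, $v-u\le v(1-u)$ and $\theta\le\int_0^uvw\,dv+(1-u)^k$. So (6.2) gives
$$F(u)\le(1-u)\left[1-\int_0^uvw\,dv\right]\le(1-u)\left[1-\theta+(1-u)^k\right].$$
Because $u^2(1-u)^k\le k^{-2}$, it follows that
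$$\frac{M^2}{r_{\rm sh}^2}\le\frac{(\theta+k\xi_n)^2}{4\xi_n^2}\left[\frac4{27}(1-\theta)+\frac1{k^2}\right]\le\frac{(4/27)^2+o(1)}{4\xi_n^2}.$$
The last step uses $k\xi_n\to0$ and $\theta^2(1-\theta)\le4/27$, and is uniform in $\theta$. Thus $\beta_N^S\ge(\frac{27}2-o(1))\xi_n$. Both here and in (6.3) we have $N^2\xi_n\to j^2$, which proves (b).

**(c) The null energy condition.** Define
$$g_z(v)=\min(z,\,v^3/z^2),\qquad\lambda_d=\min_R\ \sup_{z>0}\int g_z(v)R(v)\,dv.$$
The minimum runs over the compact set of polynomials $R\ge0$ on $[0,1]$ with $\deg R\le d$ and $\int R=1$. We will show that
$$\Gamma=3\sqrt3\,\liminf_{d\to\infty}d^2\lambda_d. \tag{6.4}$$
Since $g_z(v)\le v$, the extremiser in (6.1) gives $\lambda_d\le\xi_{\lfloor d/2\rfloor+1}\sim j^2/d^2$. So (6.4) and part (a) imply the stated bounds on $\Gamma$.

With $F(1)=0$, Eq. (3.3) becomes
$$F(u)=1-u-\frac13\int\left[g_u(v)-uv^3\right]P\,dv,\qquad2M=1+\frac13\int(1-v^3)P\,dv. \tag{6.5}$$

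*Lower bound.* By (3.2), $\int v^3P=1+F'(1)\le1$. Then $F\ge0$ gives $\frac13\int g_zP\le1$ for $z\le1$. The same holds for $z>1$, because $g_z\le g_1$ on $[0,1]$. Hence $\frac13\int P\le1/\lambda_{N-2}$, and (4.3) gives
$$\beta_N\ge\frac{3\sqrt3\,\lambda_{N-2}}{1+\lambda_{N-2}}. \tag{6.6}$$

*A limiting profile.* For the converse we turn a minimiser $R$ for $\lambda_d$ into black holes of every large degree. The passage between polynomials and entire functions used here goes back to Bernstein and Levitan.

Expansion in Legendre polynomials shows that $R\le(d+1)^2$ on $[0,1]$. Take $d\ge25$ and $p=\lceil\sqrt d\rceil$, and define
$$\psi(y)=2y\,R(\sin^2y)\left(\frac{\sin y}{y}\right)^{2p},\qquad A=\int_0^\infty\psi\,dy,\qquad B=\sup_{z>0}\int_0^\infty g_z(y^2)\psi\,dy.$$
We claim that, as $d\to\infty$,
$$A\ge1-o(1),\qquad B\le\lambda_d+o(d^{-2}). \tag{6.7}$$

For $A$, put $y_0=d^{-1/2}$ and $z_0=\sin^2y_0$. We have $z_0\int_{z_0}^1R\le\lambda_d$ and $2y\ge\sin2y$. Therefore
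$$A\ge(\sin y_0/y_0)^{2p}\,(1-\lambda_d/z_0),$$
and the right side tends to $1$.

For $B$, fix a small $y_1>0$ and put $\mu=2y_1/\sin2y_1$. On $[0,y_1]$ we have $2y\le\mu\sin2y$ and $y\le\mu\sin y$. The function $g_z$ is nondecreasing and satisfies $g_z(\mu^2v)=\mu^2g_{z/\mu^2}(v)$. So this interval contributes at most $\mu^3\lambda_d$. The remainder is at most
$$(d+1)^2\int_{y_1}^\infty2y^3(\sin y/y)^{2p}dy,$$
which is $o(d^{-2})$ because the integral decays exponentially in $p$. Letting $y_1\to0$, and using $\lambda_d=O(d^{-2})$, proves (6.7).

*Construction of the black holes.* Now fix $d$. The function $S_k(v)=\sin^2(k\arcsin\sqrt v)$ is a polynomial of degree $k$, with $0\le S_k\le\min(1,k^2v)$ on $[0,1]$. Thus
$$R_k(v)=R(S_k(v))\left[\frac{S_k(v)}{k^2v}\right]^p$$
is a polynomial of degree at most $k(d+p)$, nonnegative on $[0,1]$.

Substitute $v=y^2/k^2$. As $k\to\infty$, $2yR_k$ converges pointwise to $\psi$, and it is dominated by $2y(d+1)^2\min(1,y^{-2p})$. Since $p\ge5$, dominated convergence gives
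$$k^2\int R_k\to A,\qquad k^4\sup_z\int g_zR_k\to B,\qquad\int v^3R_k=O(k^{-8}).$$
The middle limit is uniform in $z$ because $g_z(y^2)\le y^2$.

Fix $0<\epsilon<1$, put $P=3(1-\epsilon)k^4R_k/B$, and define $F$ by (6.5). For large $k$ we have $\frac13\int g_uP\le1-\epsilon/2$, so $F>0$ for $u<\epsilon/2$. For $\epsilon/2\le u<1$ we use $g_u(v)-uv^3\le3(1-u)v^3/u^2$ to get
$$F(u)\ge(1-u)\left[1-\frac4{\epsilon^2}\int v^3P\,dv\right]=(1-u)\left[1-O(k^{-4})\right]>0.$$
This is therefore an admissible black hole of degree at most $k(d+p)+2$. It has $r_{\rm sh}\to3\sqrt3/2$ and $2M\sim(1-\epsilon)k^2A/B$.

Choose $k=\lfloor(N-2)/(d+p)\rfloor$, and let $N\to\infty$ and then $\epsilon\to0$. We find
$$\limsup_{N\to\infty}N^2\beta_N\le3\sqrt3\,(d+p)^2B/A.$$
By (6.7), letting $d\to\infty$ bounds this by $3\sqrt3\liminf d^2\lambda_d$. Equation (6.6) gives the same lower bound for $\liminf N^2\beta_N$. Hence the limit exists and equals (6.4), which completes the proof.

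## VII. Conclusions

The NEC restricts the polynomial metrics of [3] strongly enough to give sharp statements about the whole class. In the quartic family the shadow radius takes every value from about $1.267M$ to $3\sqrt3M$, and no other. At any fixed degree, a shadow close to the Schwarzschild size forces every coefficient to be small, with the optimal constants of (5.2).

Finite degree also supplies a condition of the kind sought in [11]. It restores a positive lower bound on $r_{\rm sh}/M$, and hence on the minimum orbital period $2\pi r_{\rm sh}$, with no assumption on the pressure beyond the NEC. The best such bound decays as $N^{-2}$, and we have found its exact asymptotic constant under the SEC.

Some questions remain open. The constant $\Gamma$ is characterised by (6.4) but not evaluated, and we have not determined $\beta_N$ for individual $N\ge5$. The constants in (5.2) are approached as $\eta\to1$, so the bounds may be improvable at a fixed $\eta<1$. Finally, our observational limits neglect rotation and inherit the uncertainties of the quoted values of $\delta$.
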